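\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\title{An Elementary Proof of Monotonicity\\ for Coherent MIMO Rician Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mat}[1]{\mathsf{#1}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\Hm}{\mathbb{H}}
\newcommand{\D}{\mat{D}}
\newcommand{\Dt}{\tilde{\mat{D}}}
\newcommand{\K}{\mat{K}}
\newcommand{\I}{\mat{I}}
\newcommand{\A}{\mat{A}}
\newcommand{\N}{\mat{N}}
\newcommand{\R}{\mat{R}}
\newcommand{\U}{\mat{U}}
\newcommand{\V}{\mat{V}}
\newcommand{\IF}{\mathcal{I}}
\newcommand{\NC}{\mathcal{N}_{\mathbb{C}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\maketitle

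\begin{abstract}
  H\"osli, Kim, and Lapidoth proved that the outage probability of a
  coherent multiple-input multiple-output Rician channel, under a
  Gaussian input of any covariance, cannot increase when the
  line-of-sight matrix $\D$ is changed so that $\D^\dagger\D$ grows in
  the Loewner order. Their proof invokes Anderson's theorem, and
  through it the Brunn--Minkowski inequality. A one-page proof of the
  full theorem is given here that uses no convexity. Its only analytic
  step is to differentiate the Gaussian probability of an interval.
  The same computation determines when equality holds and yields the
  converse.
\end{abstract}

\section{Introduction and Main Result}

On a coherent Rician channel with a single antenna at each end, a
stronger line-of-sight (LOS) component can only help. Behind this lies
a fact about one real Gaussian variable: the farther its mean is from
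the origin, the less likely it is to fall in a given interval centered
at the origin.

With multiple antennas the information rate is a log-determinant, which
couples all the entries of the fading matrix. After results on
isotropic inputs~\cite{KL03} and on capacity~\cite{HL04}, H\"osli, Kim,
and Lapidoth~\cite{HKL} showed that, for every input covariance, this
rate is stochastically increasing in $\D^\dagger\D$, where $\D$ is the
LOS matrix. Theirs is the only proof in this generality that we know
of. Following Das Gupta, Anderson, and Mudholkar~\cite{DAM64}, they
reduce the problem to the scaling of one row of $\D$ and condition on
the other rows. They verify that the values of the free row that cause
an outage form a symmetric convex set. The inequality itself is then
quoted: it is Anderson's theorem~\cite{And55}, which is derived from
the Brunn--Minkowski inequality.

In this paper we show that the scalar fact suffices. The set in
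question is a centered ellipsoid, possibly degenerate, and along its
principal axes the Gaussian row has independent coordinates. The mean
can therefore be moved toward the origin one real coordinate at a time,
and each move concerns only a centered interval. Anderson's theorem
drops out, together with the verification of its hypotheses. What
remains is a singular value decomposition, a Schur complement, a
diagonalization, and one derivative.

The individual ingredients are not new. We keep the row-by-row plan
of~\cite{HKL,DAM64}, and the factorization that starts it is the matrix
case of Douglas's lemma~\cite{Dou66}, which we prove in passing. That
the determinant is quadratic in a row is observed in~\cite{HKL}, where
it serves to establish convexity. Passing to principal axes is the
classical way to treat a Gaussian quadratic form, and in using it we
are close in spirit to the geometric method of Roy and
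Mikhail~\cite{RM61} for the largest-root test. Among related results,
Kashitsyn~\cite{Kas12} proves the monotonicity of tests based on
elementary symmetric polynomials of noncentral Wishart eigenvalues, and
Wang~\cite{Wan26} combines a row-by-row reduction with subharmonicity
to compare moments of determinants. The proof below relies on none of
these papers.

The result to be proved is the following.

\begin{theorem}[{\cite[Theorem~1.1]{HKL}}]
  \label{th:main}
  Let the $m\times n$ matrix $\Hm$ have independent $\NC(0,1)$ entries.
  For $t\ge0$, a positive semidefinite $n\times n$ matrix $\K$, and
  $\D\in\mathbb{C}^{m\times n}$, put
  \[
    F(t;\K,\D)=
    \Pr\bigl[\log\det\bigl(\I_m+(\Hm+\D)\K(\Hm+\D)^\dagger\bigr)\le t\bigr].
  \]
  If $\D,\Dt\in\mathbb{C}^{m\times n}$ satisfy
  $\D^\dagger\D\succeq\Dt^\dagger\Dt$, then for all such $t$ and $\K$
  \[
    F(t;\K,\D)\le F(t;\K,\Dt).
  \]
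\end{theorem}

Here $\dagger$ is the conjugate transpose, $\I_m$ is the $m\times m$
identity, and $\A\succeq\mat{B}$ means that $\A-\mat{B}$ is positive
semidefinite. Vectors are columns, $\|\cdot\|$ is the Euclidean norm,
and logarithms are natural. The symbol $\NC$ denotes the circularly
symmetric complex Gaussian law. Thus an $\NC(0,1)$ variable has
independent real and imaginary parts of mean $0$ and variance $1/2$,
and $\NC(\vect{0},\I_n)$ is invariant under unitary maps.

Section~\ref{sec:appl} recalls what the theorem says about channels and
states the case of equality. Section~\ref{sec:proof} contains the proof
of the theorem and can be read on its own.

\section{Applications}
\label{sec:appl}

The mean of the log-determinant in Theorem~\ref{th:main} is
\begin{equation}
  \label{eq:mean}
  \IF(\K,\D)=\int_0^\infty\bigl(1-F(t;\K,\D)\bigr)\dd t .
\end{equation}
It is finite because $\log\det(\I_m+\mat{S})\le\tr\mat{S}$ for
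$\mat{S}\succeq0$. Integrating the theorem over $t$ gives the next
statement.

\begin{corollary}[\cite{HKL}]
  \label{cor:mean}
  If $\D^\dagger\D\succeq\Dt^\dagger\Dt$, then
  $\IF(\K,\D)\ge\IF(\K,\Dt)$ for every $\K\succeq0$.
\end{corollary}

Our proof also shows that the inequality in the theorem is strict as
soon as the larger LOS matrix delivers more power to the receiver. This
is part~(a) below. Part~(b) is the converse found in~\cite{HKL}.

\begin{proposition}
  \label{prop:strict}
  \leavevmode
  \begin{enumerate}
  \item[(a)] Let $\D^\dagger\D\succeq\Dt^\dagger\Dt$, $\K\succeq0$, and
    $t>0$. Then $F(t;\K,\D)=F(t;\K,\Dt)$ if, and only if,
    $\tr(\D\K\D^\dagger)=\tr(\Dt\K\Dt^\dagger)$.
  \item[(b)] If $\IF(\K,\D)\ge\IF(\K,\Dt)$ for every $\K\succeq0$, then
    $\D^\dagger\D\succeq\Dt^\dagger\Dt$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  See Appendix~\ref{sec:appendix}.
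\end{proof}

The channel results in the rest of this section are those
of~\cite{HKL}.

\subsection{The Single-User Channel}

Suppose that the receiver knows $\Hm$ and observes
$\vect{Y}=(\Hm+\D)\vect{X}+\vect{Z}$, with independent noise
$\vect{Z}\sim\NC(\vect{0},\I_m)$. For the input
$\vect{X}\sim\NC(\vect{0},\K)$, the outage probability at rate $t$ is
$F(t;\K,\D)$ and the mutual information is $\IF(\K,\D)$. The
inequalities above hold for each $\K$, so they survive optimization
under a power constraint $\tr\K\le\mathcal{E}$. Hence capacity is
nondecreasing in $\D^\dagger\D$, and the optimal outage probability is
nonincreasing. For unitary $\U$ and $\V$ we have
$F(t;\K,\U\D\V^\dagger)=F(t;\V^\dagger\K\V,\D)$, so in comparing these
optimized quantities we may take $\D$ diagonal. They are therefore
monotonic in each singular value of $\D$.

\subsection{The Multiple-Access Channel}

Let sender $i$ have LOS matrix $\D_i$ and a Gaussian input of
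covariance $\K_i$, and put $\D=[\D_1,\ldots,\D_k]$. The rate region is
defined by bounding the total rate of each set $\mathcal{S}$ of senders
by $\IF(\K_{\mathcal S},\D_{\mathcal S})$. Here $\D_{\mathcal S}$
juxtaposes their LOS matrices, and $\K_{\mathcal S}$ is block diagonal
with their covariances as blocks. Since
$\D_{\mathcal S}^\dagger\D_{\mathcal S}$ is a principal submatrix of
$\D^\dagger\D$, Corollary~\ref{cor:mean} applies to every bound, and
the region grows with $\D^\dagger\D$.

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

We start with the scalar fact. If $X$ is real Gaussian with mean $0$
and variance $1/2$, then for $c\in\mathbb{R}$ and $r,s\ge0$
\begin{equation}
  \label{eq:scalar}
  \frac{\mathrm{d}}{\mathrm{d}s}\Pr\bigl[|X+sc|\le r\bigr]
  =\frac{\mathrm{d}}{\mathrm{d}s}\int_{sc-r}^{sc+r}\frac{e^{-u^2}}{\sqrt\pi}\dd u
  =\frac{c}{\sqrt\pi}\Bigl(e^{-(sc+r)^2}-e^{-(sc-r)^2}\Bigr)\le0 .
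\end{equation}
So multiplying the mean of $X+c$ by $\alpha\in[0,1]$ cannot lower the
probability of $[-r,r]$.

\medskip\noindent
\emph{Step 1: One row at a time.}
By hypothesis $\|\Dt\vect{v}\|\le\|\D\vect{v}\|$ for all $\vect{v}$, so
$\D\vect{v}\mapsto\Dt\vect{v}$ is a well-defined linear contraction on
the range of $\D$. Extend it by zero on the orthogonal complement and
take a singular value decomposition. This gives
\[
  \Dt=\U\diag(\alpha_1,\ldots,\alpha_m)\V^\dagger\D,
  \qquad \U,\V\text{ unitary},\quad 0\le\alpha_i\le1 .
\]
Multiplying the LOS matrix on the left by a unitary matrix does not
change $F$, since this operation preserves both the law of $\Hm$ and
the function $\mat{G}\mapsto\det(\I_m+\mat{G}\K\mat{G}^\dagger)$. It
thus suffices to show, for an arbitrary LOS matrix, that multiplying
one row by $\alpha\in[0,1]$ cannot lower $F$. As permutations are
unitary, we may take this row to be the first.

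\medskip\noindent
\emph{Step 2: The outage event is an ellipsoid.}
Write the first row of $\Hm+\D$ as $\vect{\xi}^\dagger$, where
$\vect{\xi}=\vect{h}+\vect{d}$ and $\vect{h}\sim\NC(\vect{0},\I_n)$.
Condition on the matrix $\R$ of the remaining rows, which is
independent of $\vect{h}$. With $\N=\I_{m-1}+\R\K\R^\dagger$, the Schur
complement formula gives
\[
  \det\bigl(\I_m+(\Hm+\D)\K(\Hm+\D)^\dagger\bigr)
  =\det\begin{pmatrix}
    1+\vect{\xi}^\dagger\K\vect{\xi} & \vect{\xi}^\dagger\K\R^\dagger\\
    \R\K\vect{\xi} & \N
  \end{pmatrix}
  =\bigl(1+\vect{\xi}^\dagger\A\vect{\xi}\bigr)\det\N ,
\]
where $\A=\K-\K\R^\dagger\N^{-1}\R\K$. (For $m=1$, read $\A=\K$ and
$\det\N=1$.) The determinant on the left is positive for every
$\vect{\xi}$, however large, so the Hermitian matrix $\A$ is positive
semidefinite. The outage event is
$\vect{\xi}^\dagger\A\vect{\xi}\le\tau$, with $\tau=e^t/\det\N-1$.
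Neither $\A$ nor $\tau$ involves the first row.

\medskip\noindent
\emph{Step 3: One axis at a time.}
Express $\vect{h}$ and $\vect{d}$ in an orthonormal eigenbasis of $\A$,
and list the real and imaginary parts of their coordinates as
$X_1,\ldots,X_{2n}$ and $c_1,\ldots,c_{2n}$. The $X_j$ are independent
copies of $X$, and the conditional outage probability is
\begin{equation}
  \label{eq:axes}
  \Pr\Biggl[\,\sum_{j=1}^{2n}\lambda_j(X_j+c_j)^2\le\tau\Biggr],
\end{equation}
where the $\lambda_j\ge0$ are the eigenvalues of $\A$, each listed
twice. Replacing $\vect{d}$ by $\alpha\vect{d}$ replaces every $c_j$ by
$\alpha c_j$. Make these replacements one after another. Given all the
variables other than $X_j$, the event in~\eqref{eq:axes} confines
$X_j+c_j$ to an interval $[-r,r]$, to the whole line, or to the empty
set. By~\eqref{eq:scalar}, no replacement lowers~\eqref{eq:axes}. This
holds for every value of $\R$, and averaging over $\R$ completes the
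proof. \qed

\section{Concluding Remarks}

Steps~1 and~2 reduce the theorem to its own special case $m=1$, and
Step~3 reduces that case to a single real variable. Nothing was assumed
about the relative size of $m$ and $n$ or about the ranks of $\K$,
$\D$, and $\Dt$. The argument applies equally to real Gaussian
matrices, with $n$ axes in place of $2n$.

One might hope to skip the conditioning by applying Anderson's theorem
to the whole matrix at once. The outage set, however, need not be
convex. For $m=n=2$ and $\K=\I_2$, the function
$\det(\I_2+\mat{G}\mat{G}^\dagger)$ equals $17$ at $\diag(4,0)$ and at
$\diag(0,4)$, but it equals $25$ at their midpoint. Once the other rows
are fixed, the set is already an ellipsoid, and no theorem about
general convex sets is needed.

\appendix

\section{Proof of Proposition~\ref{prop:strict}}
\label{sec:appendix}

We shall twice use the observation that $(\Hm+\D)\K(\Hm+\D)^\dagger$ is
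unchanged when a matrix $\mat{E}$ with $\mat{E}\K=0$ is added to $\D$.

\medskip\noindent
(a) Left multiplication by a unitary matrix changes neither $F$ nor the
traces. By Step~1 we may thus assume that the rows of $\D$ and $\Dt$
are $\vect{d}_i^\dagger$ and $\alpha_i\vect{d}_i^\dagger$, with
$0\le\alpha_i\le1$. Then
\[
  \tr(\D\K\D^\dagger)-\tr(\Dt\K\Dt^\dagger)
  =\sum_{i=1}^m(1-\alpha_i^2)\,\vect{d}_i^\dagger\K\vect{d}_i .
\]
If the sum vanishes, then for each $i$ either $\alpha_i=1$ or
$\K\vect{d}_i=\vect{0}$. Hence $(\D-\Dt)\K=0$, and the two outage
probabilities agree.

Otherwise some row $\vect{d}^\dagger$ with
$\vect{d}^\dagger\K\vect{d}>0$ is scaled by a factor $\alpha<1$. It is
enough to show that this scaling strictly raises $F$. As $\R\to0$ we
have $\A\to\K$ and $\tau\to e^t-1>0$. Since $\R$ has an everywhere
positive density, with positive probability both
$\vect{d}^\dagger\A\vect{d}>0$ and $\tau>0$. (For $m=1$ both always
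hold.) Fix such an $\R$. Because
$\vect{d}^\dagger\A\vect{d}=\sum_j\lambda_jc_j^2$, there is an index
$j$ with $\lambda_j>0$ and $c_j\ne0$. When $c_j$ is replaced in Step~3,
the other terms in~\eqref{eq:axes} sum to less than $\tau$ with
positive probability. On that event the interval for $X_j+c_j$ has
$0<r<\infty$, and the derivative in~\eqref{eq:scalar} is strictly
negative for $s>0$. This replacement therefore strictly
raises~\eqref{eq:axes}. No other replacement, and no other value of
$\R$, contributes a decrease.

\medskip\noindent
(b) If $\D^\dagger\D\not\succeq\Dt^\dagger\Dt$, choose a unit vector
$\vect{v}$ with $\|\D\vect{v}\|<\|\Dt\vect{v}\|$, and let
$\K=\vect{v}\vect{v}^\dagger$. Since $\K^2=\K$, replacing $\D$ and
$\Dt$ by $\D\K$ and $\Dt\K$ leaves the outage probabilities unchanged.
The new matrices satisfy
\[
  (\Dt\K)^\dagger(\Dt\K)=\|\Dt\vect{v}\|^2\,\K
  \succeq\|\D\vect{v}\|^2\,\K=(\D\K)^\dagger(\D\K),
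\]
and the corresponding traces in part~(a) are the distinct numbers
$\|\Dt\vect{v}\|^2$ and $\|\D\vect{v}\|^2$. By Theorem~\ref{th:main}
and part~(a), $F(t;\K,\Dt)<F(t;\K,\D)$ for every $t>0$.
Then~\eqref{eq:mean} gives $\IF(\K,\Dt)>\IF(\K,\D)$, contrary to the
hypothesis. \qed

\end{document}
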